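# Flat ascent for birational derived splinters, and the failure of Elkik's theorem in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that birational derived splinters ascend along flat maps whose fibres are geometrically F-rational (in characteristic p) or have rational singularities (in characteristic 0). The base may have any characteristic, including mixed characteristic. We also show that "F-rational" cannot be weakened to "rational". For every prime p we construct a singularity in characteristic p that has a rational resolution and deforms to a non-rational singularity. This answers two questions of Lyu in the negative.

## 1. Introduction

A reduced Noetherian ring $A$ is a *birational derived splinter* (BDS) if $A\to R\Gamma(Y,\mathcal O_Y)$ splits in $D(A)$ for every proper birational $Y\to\operatorname{Spec}A$. Lyu's main theorem [Lyu, Theorem 1.1] says that this property is local, descends along cyclically pure maps, passes to Noetherian direct limits, and ascends along étale maps. We improve the ascent statement.

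### Previous results

The strongest earlier results that I know of are the following.

- Lyu proved ascent along regular local maps whose closed fibre is a field, and along regular maps from F-pure rings [Lyu, Theorems 1.3 and 1.6].
- Diembeck proved ascent along all regular homomorphisms [Die, Corollary 3.3]. He also showed that the product of a BDS with a derived splinter of finite type over a perfect field is a BDS [Die, Corollary 7.14].
- For varieties in characteristic 0, Elkik [Elk] proved that rational singularities deform, and that they ascend along flat maps whose fibres have rational singularities. Murayama [Mur1, Mur2] extended the deformation theorem to $\mathbf Q$-algebras.
- By Ma and Schwede [MS], an excellent local ring that is flat over a *regular* local ring, with F-rational closed fibre, is pseudo-rational.

Lyu asked whether a local ring $A$ is a BDS whenever $A/tA$ is one for a nonzerodivisor $t$ [Lyu, Question 8.3]. He also asked whether the property ascends along flat maps with geometrically BDS fibres [Lyu, Question 8.4]. Whether rational singularities deform in positive or mixed characteristic is left open in [Mur1].

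### New results

Call an excellent local ring containing a field *good* if it has rational singularities (in characteristic 0) or is F-rational (in characteristic p). An excellent local algebra $R$ over a field $k$ is *admissible over $k$* if $R\otimes_k k'$ is good for every finite purely inseparable $k'/k$. In characteristic p this is geometric F-rationality.

**Theorem A.** *Let $(S,\mathfrak m,k)\to A$ be a flat local map of Noetherian local rings such that the completion of $A/\mathfrak mA$ is admissible over $k$. Assume one of the following:*

1. *$A$ is essentially of finite type over a Noetherian $S$-algebra $B$ with $S\to B$ regular (for example $B=S$);*
2. *$S$ is a G-ring.*

*If $S$ is a BDS, then $A$ is a BDS.*

If $A/\mathfrak mA$ is excellent, it is admissible exactly when its completion is. Since being a BDS is local, the theorem also applies to non-local rings. The case $B=A$ recovers regular ascent, and hence étale ascent. Theorem A allows the base and the fibre to be singular simultaneously. It does not assume that $S$ is Cohen–Macaulay or F-pure, or that $S$ has a resolution.

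A *rational resolution* of a reduced scheme $X$ of finite type over a field is a proper birational map $g:Y\to X$ with $Y$ smooth, $Rg_*\mathcal O_Y=\mathcal O_X$ and $Rg_*\omega_Y=\omega_X$. An affine scheme with a rational resolution is normal, Cohen–Macaulay and a BDS, and remains so after any field extension.

**Theorem B.** *Let $p$ be a prime. Put $d=3$ if $p=2$, and $d=p^2-p+2$ if $p$ is odd. There is a $d$-dimensional affine variety $X_0$ over $\mathbf F_p$ that has a rational resolution and the following properties.*

1. *There is a flat affine family of finite type over $\mathbf A^1_{\overline{\mathbf F}_p}$ whose fibre over $0$ is $X_0\otimes\overline{\mathbf F}_p$, and none of whose other closed fibres is a BDS.*
2. *There is an integer $D>0$ with the following property. Let $V$ be an excellent DVR with uniformizer $t$ and $p\in t^DV$. Then there is a flat affine $V$-scheme $X$ of finite type such that:*
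   - *its special fibre is $X_0\otimes V/t$;*
   - *its generic fibre has a rational resolution;*
   - *its local ring at some point of the special fibre is neither a BDS nor pseudo-rational.*

In (2) one may take $V=\mathbf F_p[[t]]$ or $V=\mathbf Z_p[p^{1/D}]$. So Questions 8.3 and 8.4 of [Lyu] have negative answers in every positive and every mixed characteristic. Pseudo-rationality does not deform in these characteristics either.

Flattening over the base is the idea behind the ascent theorems of Lyu and Diembeck, and we use it too. Lemma 2.2 is a relative form of the classical duality argument of Kempf and Kovács. The examples use the configuration of all $\mathbf F_q$-lines in the plane, which Cascini and Tanaka [CT] used to violate Kawamata–Viehweg vanishing. We write it in coordinates that diagonalize a Singer cycle.

## 2. Preliminaries

We use these results of [Lyu].

- **(L1)** A BDS is normal, and the property can be checked on local rings (Lemma 3.4, Corollary 3.11).
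- **(L2)** It descends along faithfully flat maps (Proposition 3.10).
- **(L3)** A Noetherian filtered colimit of BDS rings is a BDS (Theorem 4.4).
- **(L4)** The completion of a local G-ring that is a BDS is a BDS (Theorem 6.4).

We also use the following facts about excellent local rings.

- **(R1)** Good rings are normal and Cohen–Macaulay.
- **(R2)** Goodness descends along flat local maps and ascends along regular local maps.
- **(R3)** If $C$ contains a field, $\underline y$ is a regular sequence and $C/(\underline y)$ is good, then $C$ is good.
- **(R4)** If $C$ has any characteristic, $\underline y$ is a regular sequence and $C/(\underline y)$ is good, then $C$ is pseudo-rational.

For (R1)–(R3) in characteristic p, see [HH, Theorem 4.2] and [Vél, Theorem 3.1]. Flat descent is immediate from the definition by tight closure of parameter ideals.

In characteristic 0, see [Lyu, Proposition 3.5 and Remark 3.6], [Mur1, Proposition 4.17] and [Mur2]. Regular ascent follows by base changing a resolution.

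In residue characteristic p, (R4) combines three results of [MS, §3]. F-rational rings are BCM-rational; BCM-rationality lifts from $C/yC$ to $C$ for a nonzerodivisor $y$; and BCM-rational rings are pseudo-rational.

**Lemma 2.1.** *Let $Z$ be of finite type over a field $k$, let $K/k$ be a field extension, and let $z'\in Z_K$ lie over $z\in Z$. Then $R=\mathcal O_{Z,z}$ is admissible over $k$ if and only if $R'=\mathcal O_{Z_K,z'}$ is admissible over $K$.*

*Proof.* In characteristic 0 this is (R2). In characteristic p, "if" follows from (R2) applied to $R\otimes_k k'\to R'\otimes_K Kk'$.

Conversely, let $k_\infty\subset K_\infty$ be the perfect closures. The Noetherian local ring $R\otimes_k k_\infty$ is the union of the F-rational domains $R\otimes_k k'$, and is faithfully flat over each. A parameter ideal, an element of its tight closure and a multiplier witnessing this are all defined over some $k'$. The defining containments descend by faithful flatness. So $R\otimes_k k_\infty$ is F-rational.

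The map $R\otimes_k k_\infty\to R'\otimes_K K_\infty$ is regular, so its target is F-rational. Now descend to the finite subextensions of $K_\infty/K$. ∎

The next lemma turns local splittings into a global one.

**Lemma 2.2.** *Let $g:Y\to X$ be a proper birational map of integral Noetherian schemes. Assume one of the following:*

*(a) $X$ is Cohen–Macaulay with a canonical sheaf $\omega$;*

*(b) $\pi:X\to T$ is flat, separated and of finite type over an integral Noetherian scheme, with Cohen–Macaulay fibres, $Y$ is flat over $T$, and $\omega=\omega_{X/T}$.*

*Put $K=Rg_*\mathcal O_Y$ and $\mathbb D=R\mathcal Hom(-,\omega)$. The following are equivalent:*

1. *$u:\mathcal O_X\to K$ splits;*
2. *$u$ splits at every stalk;*
3. *the trace $H^0(\mathbb Du):H^0(\mathbb DK)\to\omega$ is surjective.*

*Proof.* In both cases $\mathbb D\omega=\mathcal O_X$. By Grothendieck duality, $\mathbb DK=Rg_*E$ with $E=g^!\omega$. We claim that $E\in D^{\ge0}$ and that $H^0(E)$ is torsion-free. In case (a) this is standard, with $H^0(E)=\omega_Y$.

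In case (b), flatness implies that all nonempty fibres of $X$ and $Y$ over $T$ have the same pure dimension $d$ [EGA, IV, §14.2]. We have $E=(\pi g)^!\mathcal O_T[-d]$. Locally embed $Y$ as a closed subscheme of $P=\mathbf A_T^{d+c}$. Then $E=R\mathcal Hom_P(\mathcal O_Y,\mathcal O_P)[c]$.

At $y\in Y$, the ideal of $Y$ contains $c$ elements that form a regular sequence on the fibre of $P$. They form a regular sequence in $\mathcal O_{P,y}$, and the quotient $C$ is flat over $T$. Hence $E_y\in D^{\ge0}$ and $H^0(E)_y=\operatorname{Hom}(\mathcal O_{Y,y},C)$. The associated points of $C$ lie in the generic fibre of $P$ and have codimension $c$ there. The only such point on $Y$ is its generic point. This proves the claim.

It follows that $\mathbb DK\in D^{\geq0}$. The trace is injective, because its source is torsion-free and it is generically an isomorphism.

The implications (1)⇒(2)⇒(3) are clear. If (3) holds, the trace is an isomorphism, so
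$$s:\omega\cong H^0(\mathbb DK)\longrightarrow\mathbb DK$$
is a section of $\mathbb Du$. By naturality of the biduality map, the composite
$$K\to\mathbb D\mathbb DK\xrightarrow{\mathbb Ds}\mathbb D\omega=\mathcal O_X$$
is a retraction of $u$. ∎

Case (a) gives two known facts. First, an excellent normal Cohen–Macaulay local ring with a dualizing complex is a BDS if and only if it is pseudo-rational. Second, since regular rings are pseudo-rational [LT, §4], $u$ always splits when $X$ is regular. Passing to a common birational model, we see that an affine scheme with a rational resolution is a BDS.

## 3. Theorem A for maps essentially of finite type

**Lemma 3.1.** *Let $V$ be a valuation ring with algebraically closed fraction field. Let $g:Y\to X$ be a proper map of flat, finitely presented $V$-schemes, with $X$ affine. Assume that $g$ is an isomorphism over a dense open subset of the generic fibre. Let $x$ be a point of the closed fibre at which that fibre is admissible over the residue field of $V$. Then $\mathcal O_{X,x}\to(Rg_*\mathcal O_Y)_x$ splits.*

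*Proof.* The ring $V$ is a filtered union of regular local subrings $T$ that are essentially of finite type over $\mathbf Z$ and dominated by $V$. This is a well-known consequence of de Jong's theorem; compare [AD]. Indeed, the spectrum of a finitely generated subring of $V$ has a regular alteration [dJ, Theorems 4.1 and 8.2]. Its function field embeds in $\operatorname{Frac}V$, and by properness $V$ dominates one of its local rings.

For large $T$, the map $g$ descends to a proper map $g_T:Y_T\to X_T$ of flat $T$-schemes of finite type [EGA, IV, 8.8.2, 8.10.5, 11.2.6]. By faithfully flat descent along $\operatorname{Frac}T\to\operatorname{Frac}V$, it is an isomorphism over the generic points of $X_T$.

Let $C$ be the local ring of $X_T$ at the image of $x$. A regular system of parameters of $T$ is a regular sequence on $C$, and the quotient is good by Lemma 2.1. By (R4), $C$ is pseudo-rational, hence a BDS.

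The scheme $Y_T\times_{X_T}\operatorname{Spec}C$ has a closed subscheme that is birational over $C$. So $C\to R\Gamma(Y_T\times_{X_T}\operatorname{Spec}C,\mathcal O)$ splits. Since $X_T$ and $Y_T$ are flat over $T$, the formation of $Rg_{T*}\mathcal O$ commutes with every base change on $T$, by Tor independence. Pull the splitting back to $V$. ∎

**Proposition 3.2.** *Theorem A holds when $A$ is essentially of finite type over $S$.*

*Proof.* Write $A=\mathcal O_{X,x}$ with $X$ affine of finite type over $S$. The closed fibre is admissible at $x$ by (R2). By (R1) and [EGA, IV, 11.1.1, 12.1.1, 12.1.6], we may shrink $X$ so that it is flat over $S$ with Cohen–Macaulay, geometrically normal fibres. Since $S$ is normal, so is $X$, and we may assume $X$ integral.

It suffices to test proper birational maps to $\operatorname{Spec}A$ with integral source. After shrinking $X$, such a map extends to a proper birational $Y\to X$ with $Y$ integral.

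*Step 1: flattening.* By [RG, Théorème 5.2.2], there is a blowup $S_1\to\operatorname{Spec}S$ in a nonzero ideal such that the strict transform $Y_1$ of $Y$ is flat over $S_1$. Call an integral scheme $S'$ that is proper and birational over $S_1$ a *model*. Models form a cofiltered system. For a model $S'$ put
$$X_{S'}=X\times_SS',\qquad Y_{S'}=Y_1\times_{S_1}S'.$$
Both schemes are flat over $S'$ with integral generic fibre, so both are integral. The map $g_{S'}:Y_{S'}\to X_{S'}$ is proper and birational. By Tor independence, $Rg_{S'*}\mathcal O$ commutes with every base change on $S'$.

Let $N(S')\subset X_{S'}$ be the set of points at which $\mathcal O\to Rg_{S'*}\mathcal O$ does not split. It is closed. A map of models $S''\to S'$ sends $N(S'')$ into $N(S')$.

*Step 2: for some model, $N(S')$ has no point over $x$.* Suppose not. The fibres of the sets $N(S')$ over $x$ form a cofiltered system of nonempty Noetherian schemes. By compactness of the constructible topology, there are compatible points $x_{S'}\in N(S')$ over $x$.

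Let $s_{S'}\in S'$ be the image of $x_{S'}$, and let $C_{S'}$ be the local ring of $X_{S'}$ at $x_{S'}$. Every nonzero ideal $(a,b)\subset S$ becomes invertible on some model. Hence $V=\varinjlim\mathcal O_{S',s_{S'}}$ is a valuation ring of $\operatorname{Frac}S$ dominating $S$. The ring $C_V=\varinjlim C_{S'}$ is the local ring of $X\times_SV$ at a point of the closed fibre over $x$.

Extend $V$ to a valuation ring $\overline V$ of an algebraic closure of its fraction field. Lift that point to the closed fibre of $X\times_S\overline V$, and let $\overline C$ be the local ring there. The map $C_V\to\overline C$ is faithfully flat.

Write $C_1=C_{S_1}$, and let $K$ be the stalk of $Rg_{S_1*}\mathcal O$ at $x_{S_1}$. Form the triangle
$$C_1\to K\to Q\xrightarrow{\epsilon}C_1[1].$$
For a $C_1$-algebra $C$, the map $C\to K\otimes^L_{C_1}C$ splits exactly when the image $\epsilon_C\in\operatorname{Ext}^1_{C_1}(Q,C)$ of $\epsilon$ vanishes.

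The object $Q$ is represented by a bounded above complex of finite free modules. So $\operatorname{Ext}^1_{C_1}(Q,C)$ commutes with filtered colimits in $C$ and with flat extension of $C$.

Lemmas 2.1 and 3.1 give $\epsilon_{\overline C}=0$. By faithful flatness $\epsilon_{C_V}=0$. Hence $\epsilon_{C_{S'}}=0$ for some $S'$, contradicting $x_{S'}\in N(S')$.

*Step 3: conclusion.* Choose $S'$ as in Step 2. The image of $N(S')$ in $X$ is closed and misses $x$. Shrink $X$, keeping it affine, so that $N(S')$ is empty. By Lemma 2.2(b), the map $\mathcal O_{X_{S'}}\to Rg_{S'*}\mathcal O$ now splits globally. So the second map in
$$\Gamma(X,\mathcal O)\to R\Gamma(X_{S'},\mathcal O)\to R\Gamma(Y_{S'},\mathcal O)$$
splits. The first map is a flat base change of $S\to R\Gamma(S',\mathcal O)$, which splits because $S$ is a BDS. The composite factors through $R\Gamma(Y,\mathcal O)$. Localizing at $x$ finishes the proof. ∎

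## 4. Theorem A in general

Write $R$ for the completion of $A/\mathfrak mA$.

### Proof under hypothesis (1)

Replace $B$ by a localization of a polynomial ring over $B$. We may then assume that $S\to B$ is regular and local and that $A$ is a quotient of $B$.

Let $F$ be the minimal free resolution of $A$ over $B$. By flatness, $F\otimes_Sk$ is a minimal resolution over the regular local ring $B/\mathfrak mB$. So $F$ is finite.

By Popescu's theorem [St, Tag 07GC], $B=\varinjlim B_j$, where the $B_j$ are local rings of smooth $S$-algebras and all maps are local. For large $j$, the complex $F$ descends compatibly to finite free complexes $F_j$ over $B_j$ with degree zero term $B_j$. Put $A_j=H_0(F_j)$, so that $A=\varinjlim A_j$.

We claim that $A_j$ is flat over $S$ with admissible closed fibre. Given this, Proposition 3.2 and (L3) finish the proof.

Let $k'/k$ be finite and purely inseparable, possibly trivial. Put
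$$B_j'=(B_j/\mathfrak mB_j)\otimes_kk',\qquad B'=(B/\mathfrak mB)^\wedge\otimes_kk'.$$
These are regular local rings, and $B'$ is complete. By [AFH, Theorem 1.1] there is a factorization $B_j'\to C\to B'$ in which $C$ is complete local, the first map is flat with regular closed fibre, and the second is surjective. Thus $C$ is regular, and $B'=C/(\underline y)$ for a regular sequence $\underline y$.

Put $G=F_j\otimes_{B_j}C$. Then $G/\underline yG=F\otimes_BB'$ resolves $R\otimes_kk'$. Apply Nakayama's lemma to the long exact homology sequences, one element of $\underline y$ at a time. This shows that $H_i(G)=0$ for $i>0$ and that $\underline y$ is regular on $H_0(G)$.

By (R3), $H_0(G)$ is good. It is faithfully flat over $(A_j/\mathfrak mA_j)\otimes_kk'$, so the latter ring is good by (R2). This proves admissibility.

Finally take $k'=k$. Faithful flatness of $B'_j\to C$ shows that $F_j\otimes_Sk$ is exact in positive degrees. By the local criterion for flatness [St, Tag 00MI], $A_j$ is flat over $S$. ∎

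### Proof under hypothesis (2)

We first bound the inseparability of the residue field extension.

**Lemma 4.1.** *Let $(R,\mathfrak n,l)$ be admissible over a field $k$ of characteristic p. Then $\Gamma=\ker(\Omega_{k/\mathbf F_p}\otimes_kl\to\Omega_{l/\mathbf F_p})$ is finite-dimensional.*

*Proof.* Choose a parameter ideal $\mathfrak q$ and $h\geq1$ with $\mathfrak n^h\subset\mathfrak q^{[p]}$. Suppose that $\dim\Gamma\ge h$. Then there are p-independent elements $a_1,\dots,a_s\in k$ whose differentials span a subspace of $\Omega_l$ of dimension $s-r$, with $r\ge h$.

Order them so that $a_1,\dots,a_{s-r}$ are p-independent in $l$. The others then lie in $l^p(a_1,\dots,a_{s-r})$. Put $R'=R\otimes_kk(a_1^{1/p},\dots,a_s^{1/p})$. Then
$$R'/\mathfrak nR'\cong l'[y_1,\dots,y_r]/(y_1^p,\dots,y_r^p),\qquad l'=l(a_1^{1/p},\dots,a_{s-r}^{1/p}).$$

Lift the $y_i$ to $R'$ and let $w$ be the product of the lifts, so that $w\notin\mathfrak nR'$. All p-th powers of elements of $R'$ lie in $R$, so $y_i^p\in\mathfrak n$. Hence $w^p\in\mathfrak n^r\subset\mathfrak q^{[p]}$. Since $R'$ is F-rational, the parameter ideal $\mathfrak qR'$ is Frobenius closed. So $w\in\mathfrak qR'\subset\mathfrak nR'$, a contradiction. ∎

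By (L2) and (L4), we may replace $S$ and $A$ by their completions. Let $l$ be the residue field of $A$. We construct a complete local $k$-algebra $B_0$ that is geometrically regular over $k$ and has residue field $l$.

If $\operatorname{char}k=0$, take $B_0=l$. Otherwise use Lemma 4.1 to choose a linear map $\delta:\Omega_k\otimes_k l\to l^r$ that is injective on $\Gamma$. Put $B_0=l[[T_1,\dots,T_r]]$. The ring map
$$k\to B_0/(T)^2,\qquad a\mapsto a+\sum_i\delta_i(da)T_i,$$
lifts to $B_0$, because $k$ is formally smooth over $\mathbf F_p$. The induced map $\Omega_k\otimes l\to\Omega_{B_0}\otimes l=\Omega_l\oplus l^r$ is injective. So $B_0$ is geometrically regular over $k$ [St, Tag 07E5].

By [EGA, $0_{\rm IV}$, 19.7.1 and 19.7.2], $B_0$ is the closed fibre of a formally smooth, complete Noetherian local $S$-algebra $B_1$. Formal smoothness lifts $B_1\to l$ to a local $S$-algebra map $B_1\to A$. Adding variables gives a surjection $B=B_1[[z_1,\dots,z_s]]\to A$. The map $S\to B$ is regular [St, Tag 07PM], so hypothesis (1) holds. This completes the proof of Theorem A. ∎

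## 5. Proof of Theorem B

The examples are hypersurfaces in affine toric varieties. Let $q$ be a power of $p$ and put $N=q^2+q+1$.

Let $e_1,\dots,e_n$ be the standard basis of $\mathbf Q^n$, where $n\geq4$. For $m\in\mathbf Q^n$ put $|m|=\sum m_i$, and call $m$ *positive* if all $m_i>0$. Define
$$\Lambda=\{(ae_1+be_2)/N:\ a,b\in\mathbf Z,\ a+(q+1)b\equiv0\pmod N\}.$$
We need a lattice $M$ with $\mathbf Z^n\subset M\subset\mathbf Q^n$ and the following properties.

- **(M1)** $M\cap(\mathbf Qe_1+\mathbf Qe_2)=\Lambda$.
- **(M2)** The elements $e_i-e_1$, $2\le i\le n$, are linearly independent in $M/pM$.
- **(M3)** Every positive $m\in M$ has $|m|>1$.
- **(M4)** Some positive $\mu\in M$ has $\mu_3+\dots+\mu_n<1-\frac2{q+1}$.

### 5.1. The lattices

**The case $p=2$.** Take $q=4$, $N=21$, $n=4$, and
$$M=\mathbf Z^4+\mathbf Z\theta,\qquad\theta=\left(\tfrac{59}{252},\tfrac{47}{252},\tfrac13,\tfrac14\right).$$

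The last two coordinates of $j\theta$ are integers exactly when $12\mid j$. Also $12\theta\equiv(17e_1+5e_2)/21$ modulo $\mathbf Z^4$, and this element generates $\Lambda/\mathbf Z^2$. This gives (M1).

Since $|\theta|=253/252$, the $e_i-e_1$ form a basis of the saturated sublattice $\{m\in M:|m|=0\}$. This gives (M2). For (M4) take $\mu=\theta$, since $7/12<3/5$.

For (M3), suppose that $m\equiv j\theta\pmod{\mathbf Z^4}$ is positive with $|m|\le1$. Then $(m_3,m_4)$ is $(\frac13,\frac14)$, $(\frac23,\frac14)$ or $(\frac13,\frac12)$. The residue $r$ of $j$ modulo 12 is respectively $1$, $5$ or $10$. Since $21(\theta_1,\theta_2)=(5-\frac1{12},4-\frac1{12})$, property (M1) gives
$$21(m_1,m_2)=\left(a-\tfrac r{12},\,b-\tfrac r{12}\right)$$
with integers $a,b\ge1$ satisfying $a+5b\equiv4r\pmod{21}$.

| $r$ | $a+5b \bmod 21$ | least possible $a+b$ | bound forced by $\lvert m\rvert\le1$ |
|---|---|---|---|
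| 1 | 4 | 9, at $(5,4)$ | $a+b\le8$ |
| 5 | 20 | 8, at $(5,3)$ | $a+b\le2$ |
| 10 | 19 | 7, at $(4,3)$ | $a+b\le5$ |

Each row is a contradiction, so (M3) holds.

**The case $p$ odd.** Take $q=p$ and $n=q^2-q+3$. Choose $c_1,\dots,c_{n-1}$ with $c_1=1$ and $c_2=q+1$, such that exactly three of them equal $1$, exactly $q$ equal $q+1$, and the remaining $q^2-2q-1$ are zero. Put
$$M=\left\{\left(\frac{a_1}N,\dots,\frac{a_{n-1}}N,\frac{a_n}{(q+1)N}\right):\ a_i\in\mathbf Z,\ \sum_{i<n}c_ia_i\equiv0\pmod N\right\}.$$

Property (M1) is clear, and (M2) holds because $[M:\mathbf Z^n]$ is prime to $p$. For (M4), take $a_2=\dots=a_n=1$ and choose $a_1>0$ satisfying the congruence. Then
$$1-\frac2{q+1}-\sum_{i\ge3}\mu_i=\frac{2q+1}N-\frac1{(q+1)N}-\frac2{q+1}=\frac{q-2}{(q+1)N}>0.$$

For (M3), suppose that $m$ is positive with $|m|\le1$. Then $\sum_{i<n}a_i\le N-1$. Let $a$ be the sum of the $a_i$ with $c_i=1$, and let $b$ be the sum of those with $c_i=q+1$. We have
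$$a\ge3,\qquad b\ge q,\qquad a+b\le3q+1.$$
Hence $N<a+(q+1)b\le3q^2+q+1<3N$, and so $a+(q+1)b=2N$. Reducing modulo $q+1$ gives $a=2+j(q+1)$ with $j\ge1$, and then $b=2q-j$. Thus $a+b=2q+2+jq\ge3q+2$, a contradiction.

### 5.2. The family

Let $M_+=M\cap\mathbf Q_{\ge0}^n$. For a ring $C$ put $Z_C=\operatorname{Spec}C[M_+]$, with monomials $\chi^m$. Write $u_i=\chi^{e_i}$. Formally write $x=\chi^{e_1/N}$ and $y=\chi^{e_2/N}$.

Extend a basis of $\Lambda$ to a basis of $M$, which is possible by (M1). Let $\xi_1,\dots,\xi_n$ be the corresponding monomials, and put $\Omega=d\log\xi_1\wedge\dots\wedge d\log\xi_n$. Over a field or a DVR $C$, the scheme $Z_C$ is normal and Cohen–Macaulay. Its canonical module is spanned over $C$ by the forms $\chi^m\Omega$ with $m$ positive.

Define
$$f(\tau,x,y)=\prod_{\zeta\in\mathbf C,\ \zeta^N=1}(\tau+\zeta x+\zeta^{q+1}y).$$
This polynomial is homogeneous of degree $N$, and it has integer coefficients by Galois invariance. It is invariant under $(x,y)\mapsto(\zeta x,\zeta^{q+1}y)$, so it lies in $\mathbf Z[\tau][\Lambda\cap M_+]$. Since $N$ is odd and prime to $q$, we have $f(0,x,y)=x^N+y^N$. Put
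$$F_\tau=f(\tau,x,y)+u_3+\dots+u_n.$$
Then $F_0=u_1+\dots+u_n$. We define $X_0=\{F_0=0\}\subset Z_{\mathbf F_p}$. It has dimension $n-1=d$.

**Lemma 5.1.** *In $\mathbf Z[\Lambda]$ we have $f(1,x,y)\in(\xi_1-1,\xi_2-1)^{q+1}+(p)$.*

*Proof.* Work over $\overline{\mathbf F}_p$. Since $p\nmid N$, the polynomial $f$ is given there by the same product.

The polynomial $T^{q+1}+T+1$ has $q+1$ distinct roots, because its derivative is $(T+1)^q$ and $-1$ is not a root. Let $\zeta$ be a root. Raising $1+\zeta+\zeta^{q+1}=0$ to the $q$-th power and multiplying by $\zeta$ gives $\zeta+\zeta^{q+1}+\zeta^N=0$. So $\zeta^N=1$.

Thus $q+1$ of the factors of $f(1,x,y)$ vanish at $(1,1)$. The map $\operatorname{Spec}\overline{\mathbf F}_p[x^{\pm1},y^{\pm1}]\to\operatorname{Spec}\overline{\mathbf F}_p[\Lambda]$ is étale, so it preserves orders of vanishing. The resulting ideal membership descends to $\mathbf F_p$. ∎

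### 5.3. Rational resolutions of the fibres

Fix a finite set $\Sigma\subset M_+$ that contains $0$, a set of generators of $M_+$, and all exponents occurring in $F_\tau$.

**Lemma 5.2.** *Let $k$ be a field. The hypersurface $X=\{H=0\}\subset Z_k$ has a rational resolution in each of the following cases:*

*(a) $\operatorname{char}k=p$ and $H=F_0$;*

*(b) $k$ is infinite and $H$ is a general element of the span of $\{\chi^m:m\in\Sigma\}$.*

*Proof.* This is the usual Newton polyhedron argument. On the dual cone $\sigma=\mathbf R^n_{\ge0}$, put $\psi(v)=\min_iv_i$ in case (a), and $\psi=0$ in case (b). Choose a smooth subdivision of $\sigma$ on whose cones $\psi$ is linear. Let $\pi:Z'\to Z_k$ be the resulting toric resolution. Write $v_\rho$ for the primitive ray generators and $D_\rho$ for the corresponding divisors. Then
$$\operatorname{div}(\pi^*H)=Y+E,\qquad E=\sum_\rho\psi(v_\rho)D_\rho,$$
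with $Y$ effective. We show that $Y$ meets every torus orbit transversally.

In case (a), on each affine toric chart some $u_j$ divides all the $u_i$, and $Y$ is defined by $\sum_i u_i/u_j$. On an orbit this function restricts to $1+\sum_{i\in I}\chi^{e_i-e_j}$ for some set $I$ not containing $j$. If $I$ is empty, it has no zeros. Otherwise its differential vanishes nowhere, by (M2).

In case (b), Bertini's theorem for a very ample system shows that $X$ is transversal to every orbit of $Z_k$. Each orbit of $Z'$ maps smoothly onto an orbit of $Z_k$, so $Y$ is transversal to the orbits too.

Hence $Y$ is smooth. Neither $X$ nor $Y$ has a component in the toric boundary, so $g:Y\to X$ is proper and birational. The scheme $X$ is Cohen–Macaulay and generically smooth, hence reduced.

We claim that $R\pi_*\omega_{Z'}(-E)=\omega_{Z_k}$. The fan triangulates a cross-section of $\sigma$. Let $\Delta_m$ be the full subcomplex on the rays with $\langle m,v_\rho\rangle\le\psi(v_\rho)$. The weight $m$ part of $H^i(Z',\omega_{Z'}(-E))$ is $\widetilde H^{i-1}(\Delta_m,k)$; see [CLS, Theorem 9.1.3], whose Čech proof works over any field.

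The function $\langle m,\cdot\rangle-\psi$ is convex, and it is affine on each simplex. So the set where it is $\le0$ is convex and deformation retracts onto $\Delta_m$. Thus $\Delta_m$ is empty or contractible, and the higher cohomology vanishes.

In case (b), $\Delta_m$ is empty exactly when $m$ is positive. In case (a), it is empty exactly when $m$ is positive and $|m|>1$. By (M3), this again just means that $m$ is positive. The claim follows.

Now $\omega_{Z'}(Y)=H^{-1}\omega_{Z'}(-E)$. The computation with $\psi=0$ also gives $R\pi_*\omega_{Z'}=\omega_{Z_k}$. Pushing forward the sequence $0\to\omega_{Z'}\to\omega_{Z'}(Y)\to\omega_Y\to0$ gives
$$Rg_*\omega_Y=H^{-1}\omega_{Z_k}/\omega_{Z_k}=\omega_X.$$
By Grothendieck duality, $Rg_*\mathcal O_Y=\mathcal O_X$. ∎

In particular $X_0$ is normal. Its coordinate ring is positively graded by $|m|$, so $X_0$ is integral.

### 5.4. A form with a pole on the total space

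Put $\iota=[M:\mathbf Z^n]$.

**Lemma 5.3.** *Let $e\ge0$ be a multiple of $\iota$. There is an integer $D>0$ with the following property. Let $V$ be a DVR with uniformizer $t$ and $p\in t^DV$, and let $P\in t^{D+1}V[M_+]$. Then*
$$X=\{F_{t^e}+P=0\}\subset Z_V$$
*is flat over $V$ and is not a BDS. If $e>0$, its local ring at the torus-fixed point of the special fibre is not a BDS.*

*Proof.* The equation is nonzero modulo $t$, so $X$ is flat over $V$ and Cohen–Macaulay. For a positive multiple $\alpha$ of $\iota$, put
$$D=eN+(q+1)\alpha,\qquad\nu(m)=eN|m|+(q+1)\alpha\sum_{i\ge3}m_i.$$
The function $\nu$ is integer-valued on $M$ and nonnegative on $M_+$. With $\mu$ as in (M4), put
$$\lambda=\nu(\mu)+2\alpha-D=eN(|\mu|-1)-(q+1)\alpha\Big(1-\frac2{q+1}-\sum_{i\ge3}\mu_i\Big).$$
Choose $\alpha$ so large that $\lambda<0$. This fixes $D$.

Put $w_j=(\xi_j-1)/t^\alpha$ for $j=1,2$, and let $W=\operatorname{Spec}V[M][w_1,w_2]$. This scheme is smooth over $V$, with special fibre $\mathbf A^2\times\mathbf G_m^{n-2}$. The form $t^{-2\alpha}\Omega$ generates $\omega_{W/V}$.

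Define $\varphi:W\to Z_V$ by $\varphi^*\chi^m=t^{\nu(m)}\chi^m$. On generic fibres, $\varphi$ is an isomorphism onto the torus. By homogeneity of $f$, we have $\varphi^*(F_{t^e}+P)=t^DG$, where
$$G=t^{-(q+1)\alpha}f(1,x,y)+u_3+\dots+u_n+t^{-D}\varphi^*P.$$
By Lemma 5.1 and the assumption $p\in t^DV$, the function $G$ is regular on $W$. Modulo $t$ it has the form
$$h(w_1,w_2)+\bar u_3+\dots+\bar u_n,$$
where $h$ is a polynomial and the $\bar u_i$ are distinct nonconstant Laurent monomials in $\xi_3,\dots,\xi_n$. Since $n\geq4$, this is neither zero nor a unit.

So $U=\{G=0\}\subset W$ is flat over $V$ and has a point $z$ in its special fibre. The map $\varphi:U\to X$ is an open immersion on generic fibres. If $e>0$, then $\nu>0$ on $M_+\setminus\{0\}$, so $\varphi(z)$ is the torus-fixed point.

Since $\mu$ is positive, adjunction gives a section
$$\eta=\operatorname{Res}\frac{\chi^\mu\Omega}{F_{t^e}+P}\in\Gamma(X,\omega_{X/V}).$$
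On the generic fibre of $U$ we have
$$\varphi^*\eta=t^\lambda\chi^\mu\operatorname{Res}\frac{t^{-2\alpha}\Omega}{G}.$$
The residue on the right generates $\omega_{U/V}$, the function $\chi^\mu$ is a unit on $U$, and $\lambda<0$. So $\varphi^*\eta$ is not regular at $z$.

Suppose that $A=\mathcal O_{X,\varphi(z)}$ is a BDS. Then $A$ is a domain. The scheme $U_A=U\times_X\operatorname{Spec}A$ is flat over $V$, and $U_A[1/t]$ is open in $\operatorname{Spec}A[1/t]$. So $U_A$ is integral and birational over $A$.

By Nagata compactification, $U_A$ is open in an integral scheme $Y$ that is proper and birational over $A$. By Lemma 2.2(a), $\eta$ extends to a section of $\omega_Y$. In particular it is regular at $z$, a contradiction. ∎

### 5.5. End of the proof

Lemma 5.2(a) shows that $X_0$ has a rational resolution.

For part (2), take $e=\iota$ and let $D$ be given by Lemma 5.3. Put $K=\operatorname{Frac}V$. The set $t^{D+1}V^\Sigma$ is Zariski dense in $K^\Sigma$. So we can choose $P\in t^{D+1}V[M_+]$ such that $F_{t^e}+P$ is general in the sense of Lemma 5.2(b).

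Then $X=\{F_{t^e}+P=0\}$ has special fibre $X_0\otimes V/t$, and its generic fibre has a rational resolution. By Lemma 5.3, its local ring at the torus-fixed point is not a BDS. By Lemma 2.2(a), that ring is not pseudo-rational either.

For part (1), put $k=\overline{\mathbf F}_p$ and consider the family $X_\tau=\{F_\tau=0\}\subset Z_k$. It is flat because each $F_\tau$ is nonzero. Apply Lemma 5.3 with $e=0$, $P=0$ and $V=k[t]_{(t)}$. It shows that $X_1\times_k\operatorname{Spec}V$ is not a BDS. By Theorem A, $X_1$ is not a BDS.

Finally, let $\tau\in k^\times$ and choose $\rho\in k$ with $\rho^\iota=\tau$. The automorphism $\chi^m\mapsto\rho^{\iota N|m|}\chi^m$ takes $F_\tau$ to $\tau^NF_1$. So $X_\tau\cong X_1$ for every $\tau\ne0$. This proves Theorem B. ∎

I do not know the least possible dimension of such an example for a given $p$.
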